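\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Ex}{\mathbb{E}}
\DeclareMathOperator{\erfc}{erfc}

\begin{document}
\title{A Deterministic Derivation of the Escape Law\\
in Classical Chaotic Compound Scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the classical map of a Rydberg molecule above the ionization
threshold. Leyvraz, Lombardi and Seligman found numerically that the
number of collisions before escape follows a power law, a plateau and an
exponential, and explained this by a heuristic diffusion model. We derive
the law from the deterministic map, recoil included. For large twist and
any coupling, the random phase approximation to the escape law holds in
total variation over all times. For weak coupling we obtain the
probability of each single escape channel with vanishing relative error,
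from the first collision to any fixed multiple of the lifetime. Without
recoil the result is a closed formula. With recoil the lifetime and the
height of the plateau lie between explicit bounds. The effective potential
differs from the one proposed earlier.
\end{abstract}

\section{Introduction}

The multichannel quantum defect theory of a Rydberg molecule has a simple
classical counterpart, an area preserving map of the sphere \cite{LLBB}.
It has been used to treat bound and scattering states in one framework
\cite{DLS}, and it contains the kicked top as a limit \cite{LM}. Slightly
above the ionization threshold an incoming electron may be captured and
collide many times with the core before it leaves. The map is thus a small
model of a compound reaction.

Leyvraz, Lombardi and Seligman \cite{LLS} computed the distribution of the
number $n$ of these collisions. They found an $n^{-3/2}$ law, then a
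plateau, then an exponential decay, and at weak coupling a final tail due
to islands. They accounted for the first three regimes by diffusion in a
potential. That explanation has three unproved steps. The rotation phase is
replaced by a random one, the resulting walk is replaced by a thermal
motion without recoil, and the return probability is pieced together from
its short and long time forms. The amplitudes and time constants were
obtained by fitting.

Diffusive escape has also been discussed for the separatrix and Kepler
maps \cite{CS,MT,Shev}, and the $-3/2$ law is known for general
one dimensional Fokker--Planck equations \cite{Artime}. The closest
rigorous result for a deterministic map that we know is due to Blumenthal,
De Simoi and Zhang \cite{BDZ}. It is a central limit theorem for a standard
map with kicks of size $\epsilon$ and twist $\epsilon^{-1-\alpha}$,
$\alpha>8$. A theorem of this type does not determine the quantity measured
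in \cite{LLS}. At coupling $K$, a channel on the plateau has probability
of order $K^3$, and the start lies on the absorbing boundary itself.
Local theorems for exit times are available for a fixed random walk or
Markov chain \cite{Alexander,GLL}, but here the chain changes with $K$.

We shall prove such a local theorem for the deterministic Rydberg map.
It covers the three regimes with one formula that has no free parameter,
and it corrects the potential of \cite{LLS}. We borrow the idea of
following measures on curves (standard pairs) from \cite{Dolgopyat,BDZ},
and two classical facts on random walks from \cite{Feller}. The results
are stated in sec.~\ref{sec:results} and the diffusion is solved in
sec.~\ref{sec:diffusion}. The two limit theorems are proved in the
Appendices.

\section{The Classical Model}

The core is a rotor with axis $\vec P$ (a unit vector), angular momentum
$\vec N\perp\vec P$ and energy $BN^2$. The electron has angular momentum
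$\vec L$. The total energy $E$, the vector $\vec J=\vec L+\vec N$ and the
length $L<J$ are conserved. With $\hat n=\vec N/N$ we write
\[
\vec L=L\,(\cos\alpha\;\hat n+\sin\alpha\cos\beta\;\vec P
+\sin\alpha\sin\beta\;\vec P\times\hat n).
\]
We put $\eta=L/J$ and $u=(N-J)/L\in[-1,1]$. From
$J^2=L^2+N^2+2LN\cos\alpha$ one finds
\begin{equation}
g\equiv\sin^2\alpha=(1-u^2)\frac{(2+\eta u)^2-\eta^2}{4(1+\eta u)^2},
\qquad
\frac{1-u^2}{1+\eta}\le g\le\frac{1-u^2}{1-\eta}.
\label{eq:g}
\end{equation}
We allow $0\le\eta<1$. The value $\eta=0$ is the limit without recoil, in
which $u=-\cos\alpha$. The electron is free on the cap $u\le u_0$, where
$u_0\in(-1,1)$ is fixed by $BN^2=E$. We call $\alpha_0$ the angular radius
of the cap and write $g_0=\sin^2\alpha_0$. One iteration has two parts.

\begin{itemize}
\item[(i)] Collision. The vector $\vec L$ turns about $\vec P$ by the angle
$K\Lambda/L$, where $\Lambda=\vec L\cdot\vec P$, while $\vec P$ and $\vec J$
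stay fixed. Let $K$ grow continuously from zero and denote $d/dK$ by a dot.
Then $\dot N=-(\Lambda/L)\,\hat n\cdot(\vec P\times\vec L)$, and
$\Lambda^2=L^2g\cos^2\beta$ is constant. Hence
\begin{equation}
\dot u=\tfrac12 g\sin2\beta,\qquad \dot\beta=\tfrac12 g_u\cos^2\beta .
\label{eq:flow}
\end{equation}
These equations contain the recoil exactly. The flow preserves
$du\,d\beta$, and it is reversed by $\beta\to-\beta$.

\item[(ii)] Free motion. If $u>u_0$, the electron completes a Kepler orbit
of period $T_e=2\pi(2BN^2-2E)^{-3/2}$, while the core turns with angular
velocity $2BN$. Thus $u$ is unchanged and $\beta$ increases by
\begin{equation}
\omega=\frac{\Omega\,(1+\eta u)}{[(u-u_0)(2+\eta u+\eta u_0)]^{3/2}},
\qquad \Omega=\frac{2\pi}{\sqrt{2BJL^3}} .
\label{eq:omega}
\end{equation}
\end{itemize}
We keep $\eta$ and $u_0$ fixed, and vary the coupling $K$ and the twist
$\Omega$. Large twist means a heavy core. Changing the sign of $K$ is
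equivalent to changing that of $\omega$, which plays no role below, so we
take $K>0$. The letters $c,C$ stand for positive constants that depend only
on $\eta$ and $u_0$, unless stated otherwise.

It is convenient to use the coordinate $x=\int_{u_0}^u du/g$. It runs over
the whole line, and the electron is bound for $x>0$. We regard $g$ and
$\omega$ as functions of $x$ and set $b=g'/g=g_u$. The function $b$ and its
derivatives are bounded, and $b\to-2/(1+\eta)$ as $x\to\infty$.
Eq.~(\ref{eq:flow}) becomes $\dot x=\frac12\sin2\beta$,
$\dot\beta=\frac12b\cos^2\beta$. The collision is therefore a map
$(x,\beta)\mapsto(X,Y)$ whose derivatives are bounded uniformly in $x$,
with $|X-x|\le K/2$ and
\begin{equation}
X=x+\tfrac12K\sin2\beta+\tfrac14K^2b(x)\cos^2\beta\cos2\beta+O(K^3).
\label{eq:X}
\end{equation}
This expansion is uniform and may be differentiated.

We also need a bound on $\zeta=1/\omega'$. Eq.~(\ref{eq:omega}) gives
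$\omega_u/\omega<-1/[2(u-u_0)]$, so the twist does not vanish. The function
$\Omega/\omega_u$ behaves like $(u-u_0)^{5/2}$ at threshold, so it is
bounded on $(u_0,1]$ together with its derivative. Since
$\omega'=g\,\omega_u$,
\begin{equation}
|\zeta|+|\zeta'|\le \frac{C_0}{\Omega g}\qquad(x>0).
\label{eq:zeta}
\end{equation}

As in the diffusion model of \cite{LLS}, the electrons start at threshold,
$x=0$, with $\beta$ uniformly distributed. Nothing else is random. Let
$\tau\ge1$ be the number of the first collision after which $x\le0$, and
let $q_n=\Pr(\tau=n)$.

For comparison we use the \emph{random phase chain}
$x_{k+1}=X(x_k,\beta_k)$, with independent uniform $\beta_k$. Its escape
time is defined in the same way. We write $v_n(x)$ for the probability that
it equals $n$ when the start is $x\ge0$, and $p_n=v_n(0)$.

\section{Analytical Results}
\label{sec:results}

The first result says that the map produces its own random phases.

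\begin{theorem}\label{th:phase}
For every $K>0$ there are $r\ge1$ and $C_K$ such that, for all $\Omega>0$,
\[
\sum_{n\ge1}|q_n-p_n|\le C_K\,\Omega^{-1/(2r)} .
\]
Moreover there is $K_0>0$ such that, for all $K\le K_0$ and $\Omega>0$,
\begin{equation}
\sum_{n\ge1}|q_n-p_n|\le C\,K^{-3/2}\,\Omega^{-1/2}.
\label{eq:TV}
\end{equation}
\end{theorem}

The sum extends over all times. It therefore also bounds the total excess
weight of the tail caused by islands.

To describe weak coupling, let $f_s$ be the solution of
\begin{equation}
{\cal A}f\equiv f''+bf'=sf,\qquad f(0)=1,\qquad s>0,
\label{eq:ode}
\end{equation}
that is bounded on $x\ge0$. We define $\nu$, $\bar\nu$ and $G$ by
\begin{gather}
\Phi(s)\equiv-f_s'(0)=\int_0^\infty(1-e^{-st})\,\nu(t)\,dt,
\label{eq:nu}\\
\bar\nu(t)=\int_t^\infty\nu,\qquad G(t)=2\sqrt\pi\,t^{3/2}\nu(t).\nonumber
\end{gather}
We show in sec.~\ref{sec:diffusion} that $\nu$ exists, and that $G$ is
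positive and continuous on $[0,\infty)$ with $G(0)=1$.

\begin{theorem}\label{th:law}
Fix $t_*>0$ and write $t=K^2n/16$. If $K\to0$ and $K^9\Omega\to\infty$,
then uniformly for all $n\ge1$ with $t\le t_*$
\begin{equation}
q_n=(1+o(1))\;w_n\,G(t),\qquad
w_n=\frac{4^{-n}}{2n-1}\binom{2n}{n}.
\label{eq:main}
\end{equation}
Under the weaker condition $K^5\Omega\to\infty$ one has, in the same range,
\begin{equation}
\Pr(\tau>n)=(1+o(1))\;4^{-n}\binom{2n}{n}\sqrt{\pi t}\;\bar\nu(t).
\label{eq:survival}
\end{equation}
For the random phase chain both formulas hold as $K\to0$.
\end{theorem}

Here $w_n=\frac12,\frac18,\frac1{16},\dots$ is the Sparre Andersen law, and
$w_n\sim n^{-3/2}/(2\sqrt\pi)$. So the first channels are universal, and
for large $n$ one has $q_n\simeq(K/4)^3\nu(t)$. The remaining structure is
contained in $\nu$. Let
\begin{equation}
t_0=\frac1{1-u_0}\int_{u_0}^1\frac{(1-u)^2}{g^2}\,du,\qquad
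\lambda_*=(1+\eta)^{-2}.
\label{eq:t0}
\end{equation}
The integrand is a rational function of $u$.

\begin{theorem}\label{th:shape}
(a) Without recoil,
\begin{align}
G(t)={}&(1+2t\sin^2\alpha_0)\,e^{-t}\nonumber\\
&+2\sqrt\pi\,t^{3/2}\cos\alpha_0\sin^2\alpha_0\;e^{-t\sin^2\alpha_0}
\erfc\big(-\sqrt t\cos\alpha_0\big).
\label{eq:G}
\end{align}
(b) For any $\eta$, if $t_0>1/\lambda_*$, then
\begin{equation}
\nu(t)=\frac{1-u_0}{g_0}\,a\,\lambda_1^2\,e^{-\lambda_1t}+\nu_*(t),
\label{eq:split}
\end{equation}
where the constants $\lambda_1$ and $a$ satisfy
\[
t_0\le\frac1{\lambda_1}\le t_0+\frac1{\lambda_*},\qquad
1-\frac{\lambda_1}{\lambda_*}\le a\le1 .
\]
For $t\ge2/\lambda_*$ one has $0\le\nu_*(t)\le Ce^{-\lambda_*t}$, with $C$
depending only on $\eta$.
\end{theorem}

For a small cap $g\simeq2(1+u)/(1-\eta)$ near threshold, and
(\ref{eq:t0}) gives $t_0\sim(1-\eta)/g_0$. In units of collisions, the
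first term of (\ref{eq:split}) then has lifetime and height
\begin{equation}
T=\frac{16}{K^2\lambda_1}\sim\frac{16\,(1-\eta)}{K^2\sin^2\alpha_0},\qquad
q_{\rm plateau}\sim\frac{K^3\sin^2\alpha_0}{32\,(1-\eta)^2}
\qquad(\alpha_0\to0).
\label{eq:small}
\end{equation}
It dominates $\nu_*$ as soon as $t$ exceeds a multiple of $\ln(1/g_0)$, and
it stays flat until $t$ is of order $1/g_0$. This is the plateau. Recoil
shortens the lifetime by the factor $1-L/J$.

We may compare these formulas with the fits in table~1 of \cite{LLS}, for
$K=0.1$ and the quoted $\alpha_0=0.075\pi$. Without recoil,
(\ref{eq:G}) gives $T=16/(K^2\sin^2\alpha_0)=2.94\times10^4$, against the
fitted $3.43\times10^4$ of row~(e). For $\eta=1/2$ one finds $t_0=10.78$,
so that $T$ lies between $1.72\times10^4$ and $2.09\times10^4$. The fitted
values are $1.87\times10^4$ for the full map and $2.18\times10^4$ for random
phases. The comparison is only indicative. Those data have
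$\Omega\approx180$, which is far below what Theorem~\ref{th:law} requires.

\section{Diffusion Model}
\label{sec:diffusion}

Let $M$ be the transition operator of the random phase chain and let
$\kappa=K/4$. By (\ref{eq:X}) a step has mean $\kappa^2b+O(K^3)$ and mean
square $2\kappa^2+O(K^3)$. Taylor's formula gives
\begin{equation}
M\chi-\chi=\kappa^2{\cal A}\chi
+O\Big(K^3\max_{1\le j\le3}\ \sup_{|y-x|\le K/2}|\chi^{(j)}(y)|\Big).
\label{eq:taylor}
\end{equation}
Thus ${\cal A}$ generates diffusion in the potential
\[
V=-\ln g=-2\ln\sin\alpha .
\]
Without recoil this is $2\ln\cosh y$, with $\tanh y=\cos\alpha$. The value
found in \cite{LLS} is $(\pi^2/4)\ln\cosh y$. It was obtained by comparing
the mean steps in the two directions, whereas the potential is fixed by the
ratio of drift to variance. As a check, $e^{-V}dx=du$ is the invariant
area, as it must be. The earlier coefficient would make the lifetime grow
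like $\alpha_0^{-\pi^2/4}$ instead of $\alpha_0^{-2}$.

We now construct $\nu$. It is the density of excursion lengths of this
diffusion, and its spectral form below is classical \cite{SVY}. The
function $R=-f'/f$ obeys
\begin{equation}
R'=R^2-bR-s .
\label{eq:riccati}
\end{equation}
Let $b_*=\sup|b|$. The interval with ends $\sqrt{s+b_*^2/4}\pm b_*/2$ is
invariant under (\ref{eq:riccati}) for decreasing $x$. Starting in it at
points $x\to\infty$ and taking a limit, we get a solution that stays in it
for all $x$. This gives $f_s=\exp(-\int_0^xR)$, which is positive and
decreasing, and
\begin{equation}
|R-\sqrt s|\le b_*,\qquad\mbox{in particular}\qquad
|\Phi(s)-\sqrt s|\le b_* .
\label{eq:Rbound}
\end{equation}

Let $H=-{\cal A}=-\partial_u g^2\partial_u$ act in $L^2((u_0,1),du)$, with
a Dirichlet condition at $u_0$. In the variable $x$ it is equivalent to a
Schr\"odinger operator with bounded potential. So it is self-adjoint
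without a condition at $u=1$, it is nonnegative, and $f_s$ is unique. Let
$\mu$ be its spectral measure for the function $1$, of mass $1-u_0$. We
have $1-f_s=s(s+H)^{-1}1$, and integrating $(gf_s')'=sgf_s$ yields
\begin{equation}
g_0\Phi(s)=s\int f_s\,du=\int\frac{s\lambda}{s+\lambda}\,d\mu(\lambda).
\label{eq:stieltjes}
\end{equation}
Hence (\ref{eq:nu}) holds with
\begin{equation}
\nu(t)=\frac1{g_0}\int\lambda^2e^{-\lambda t}\,d\mu(\lambda),
\label{eq:spectral}
\end{equation}
which is positive, continuous and decreasing. The Laplace transform of
$\bar\nu$ is $\Phi(s)/s\sim s^{-1/2}$ for $s\to\infty$. Karamata's
Tauberian theorem and the monotone density theorem then give
$\sqrt{\pi t}\,\bar\nu(t)\to1$ and $G(t)\to1$ as $t\to0$.

\begin{proof}[Proof of Theorem~\ref{th:shape}]
(a) For $\eta=0$ we have $b=-2u$ and $u'=1-u^2$. This is the drift
associated with the reflectionless P\"oschl--Teller potential; see
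\cite{MKC} for first passage problems with drifts of this kind.
Substitution shows that $R=s/(\sqrt{1+s}+u)$ is a positive solution of
(\ref{eq:riccati}). With $\theta=\cos\alpha_0$, it follows that
$\Phi(s)/s=1/(\sqrt{1+s}-\theta)$. The inverse Laplace transform is
\[
\bar\nu(t)=\frac{e^{-t}}{\sqrt{\pi t}}
+\theta\,e^{-(1-\theta^2)t}\erfc(-\theta\sqrt t).
\]
Differentiating gives
$\nu=e^{-t}/(2\sqrt\pi\,t^{3/2})+(1-\theta^2)\bar\nu$, which is
(\ref{eq:G}).

(b) If $\chi$ vanishes at $u=0$ and $0<v<1$, an integration by parts gives
\[
\int_0^v\big[(1-u^2)^2\chi_u^2-\chi^2\big]du=
\int_0^v\Big[(1-u^2)\chi_u-\frac\chi u\Big]^2du+\frac{1-v^2}{v}\chi(v)^2\ge0 .
\]
The same inequality holds on the negative side. Extend any $\chi$ in the
form domain of $H$ by zero to the cap. By (\ref{eq:g}),
\begin{equation}
\int_{u_0}^1g^2\chi_u^2\,du\ge\lambda_*\int_{u_0}^1(\chi-\chi|_{u=0})^2\,du .
\label{eq:hardy}
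\end{equation}
By the min-max principle, the spectrum below $\lambda_*$ consists of at
most one simple eigenvalue, and this cannot be zero. The function
$U=H^{-1}1$ satisfies $g^2U_u=1-u$, so that
$\int\lambda^{-1}d\mu=\int U\,du=(1-u_0)t_0$. Thus $t_0$ is the mean of
$1/\lambda$. If $t_0>1/\lambda_*$, an eigenvalue $\lambda_1\le1/t_0$ must
exist.

Let $\psi$ be its normalized eigenfunction and
$a=(\int\psi\,du)^2/(1-u_0)$. Then $1-a$ is the squared distance from
$\psi$ to the constants, which is at most $\lambda_1/\lambda_*$ by
(\ref{eq:hardy}). Therefore
$t_0\ge a/\lambda_1\ge1/\lambda_1-1/\lambda_*$. The contribution of
$\lambda_1$ to (\ref{eq:spectral}) is the first term of (\ref{eq:split}).
For $\lambda\ge\lambda_*\ge2/t$ we have
$\lambda(\lambda+\lambda_*)e^{-\lambda t}\le2\lambda_*^2e^{-\lambda_*t}$.
By (\ref{eq:stieltjes}) the rest is thus at most
$2\lambda_*\Phi(\lambda_*)e^{-\lambda_*t}$, and (\ref{eq:Rbound}) bounds
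this independently of $u_0$.
\end{proof}

The ideas behind the two limit theorems are the following. A collision
tilts the ring of initial conditions, and the free motion winds it many
times around the sphere. Each turn is almost a new ring with almost uniform
density. This fails only near the extrema of the kick, on a fraction
$(K\Omega g)^{-1/2}$ of the phases. The mean number of collisions is of
order $1/K$, which leads to (\ref{eq:TV}). For the chain, $f_s$ gives an
approximate martingale and hence the Laplace transform of $p_n$. Time
reversal makes the chain self-adjoint. This forces $p_n$ to vary slowly
with $n$, so that single channels can be read off from the transform.

\section{Final Remarks}

It was noticed in \cite{LLS} that the three regimes are blurred in the true
time delay. A simple bound shows why. Choose units in which
$T_e\sim x^{-3/2}$ at threshold. By (\ref{eq:X}), for small $K$ the first
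collision lands in $(0,\delta)$ with probability at least $c\delta/K$ when
$\delta\le K/4$. For every $\Omega$ the delay thus exceeds
$\Theta\ge CK^{-3/2}$ with probability at least $cK^{-1}\Theta^{-2/3}$. The
exponent $2/3$ is familiar from the Kepler map \cite{BGS,MT,Shev}. At the
diffusion time $\Theta=K^{-2}$ the bound is $cK^{1/3}$. By
(\ref{eq:survival}), the probability of making $K^{-2}$ collisions is only
of order $K$. Single long orbits therefore outweigh compound events at that
time.

Our results have clear limits. We do not claim that the conditions on
$\Omega$ are optimal, and we give no rate for the $o(1)$ in
Theorem~\ref{th:law}. The tail due to islands is bounded in weight, but its
shape is not determined. The moderate twist used in the numerical work of
\cite{LLS} is not covered, and neither is the quantum problem.

\appendix
\section{Appendix: Proof of Theorem~\ref{th:phase}}

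We treat two cases together. Either $K\le K_0$ is small and the constants
are independent of $K$, or $K$ is arbitrary and they may depend on it. They
never depend on $x$ or $\Omega$. The length of a set is written $|\cdot|$.

\subsection{The extrema of the kick}

Let $\varrho=|\partial_\beta X|/K$. There is $r\ge1$ such that, for every
$x$, the number of zeros of $\varrho$ in a period is at most $C$, and
\begin{equation}
|\{\beta:\varrho\le\delta\}|\le C\delta^{1/r}.
\label{eq:sublevel}
\end{equation}
For small $K$ this holds with $r=1$, because $\partial_\beta X/K$ is
$C^1$-close to $\cos2\beta$.

For arbitrary $K$, the function $X-x=\frac12\int\sin2\beta\,dK$ is analytic
in $(u,\beta)$ on the closed cylinder $|u|\le1$. The points $\beta=\pi/2$
are fixed by the flow, and linearizing there gives $\partial_\beta X=-K$
for every $u$. So $\partial_\beta X$ does not vanish identically on any
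circle. By compactness, finitely many rectangles cover the cylinder such
that on each one some derivative $\partial_\beta^j(\partial_\beta X)$,
$0\le j\le r$, is bounded away from zero. Now a function with
$|F^{(j)}|\ge c$ on an interval has at most $j$ zeros there, and for
$j\ge1$ it satisfies $|\{|F|\le\delta\}|\le C\delta^{1/j}$ \cite{CCW}. This
proves the claim.

\subsection{One iteration}

Put $\epsilon(x)=(K\Omega g(x))^{-1/2}$. An \emph{$x$-curve} is the graph
of a $C^1$ function $\gamma(\beta)$, defined on an interval of length
$2\pi$, such that
\[
|\gamma-x|+|\gamma'|\le42\,C_0K\epsilon(x)^2=42\,C_0/(\Omega g(x)).
\]
It carries the probability measure $m_\gamma=d\beta/2\pi$. The initial ring
is a $0$-curve.

A \emph{cell} is an interval of $x>0$ on which $\omega$ passes from one
multiple of $2\pi$ to the next. Fix $x\ge0$ with
$\epsilon=\epsilon(x)\le\epsilon_0$, where $\epsilon_0$ is a small
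constant. Within distance $K$ of $x$ the function $g$ changes by a bounded
factor, so (\ref{eq:zeta}) gives $|\zeta|+|\zeta'|\le CK\epsilon^2$ there.
Every positive point within $K/2$ of $x$ therefore lies in a cell of length
at most $CK\epsilon^2$. Since $d\ln|\omega'|/d\omega=-\zeta'$, the
derivative $\omega'$ is constant on such a cell up to a factor
$1+O(K\epsilon^2)$.

\begin{lemma}\label{lem:step}
Let $\gamma$ be an $x$-curve and $\phi(\beta)=X(x,\beta)$. There are
disjoint intervals $A$, covering $\{\phi>0\}$ up to length
$C\epsilon^{1/r}$, and curves $\gamma_A$ with two properties. First,
$\gamma_A$ is a $\phi(\beta)$-curve for every $\beta\in A$. Second, the
image of $m_\gamma$ under one iteration differs by at most
$C\epsilon^{1/r}$ in total variation from
\[
\frac{|\{\phi\le0\}|}{2\pi}\,\delta_{\rm escape}
+\sum_A\frac{|A|}{2\pi}\,m_{\gamma_A}.
\]
\end{lemma}

\begin{proof}
Let $\tilde\phi(\beta)=X(\gamma(\beta),\beta)$ and
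$\xi(\beta)=Y(\gamma(\beta),\beta)$. Then
\begin{equation}
|\tilde\phi-\phi|+|\tilde\phi'-\phi'|\le CK\epsilon^2,\qquad
|\phi'|+|\phi''|\le CK,\qquad|\xi'|\le C .
\label{eq:close}
\end{equation}
The sets $\{\phi\le0\}$ and $\{\tilde\phi\le0\}$ differ only where
$|\phi|\le CK\epsilon^2$. The part of this last set with
$\varrho\le\epsilon$ has length at most $C\epsilon^{1/r}$. The rest has
length at most $C\epsilon$ in each of the boundedly many intervals of
monotonicity of $\phi$. This settles the escaping part.

Cut each interval of monotonicity into the preimages $A$ of the cells $I$.
Call $A$ good if it contains a point $\beta_A$ at which
$\varrho_A\equiv\varrho(\beta_A)\ge C_2\epsilon$, and whose distance from
the ends of the domain of $\gamma$ is at least $C_2\epsilon$. By
(\ref{eq:sublevel}) the other intervals have total length at most
$C\epsilon^{1/r}$. We keep only the good ones.

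For a good $A$ put $\delta_A=\epsilon^2/\varrho_A^2\le C_2^{-2}$, and
consider the window $|\beta-\beta_A|\le C_1\epsilon^2/\varrho_A$. We choose
first $C_1$ large and then $C_2$ large. The window then lies in the domain
of $\gamma$. By (\ref{eq:close}), both $\phi'$ and $\tilde\phi'$ equal
$\phi'(\beta_A)(1+O(\delta_A))$ on it, with a relative error below $1/2$.
So both functions change by at least $C_1K\epsilon^2/2$ on each side of
$\beta_A$, and both sweep over all of $I$. Let $\tilde A$ be the part of
the window where $\tilde\phi\in I$. Then
$|\tilde A|=|A|(1+O(\delta_A))$. Each window lies inside one interval of
monotonicity, so the sets $\tilde A$ are disjoint.

On $\tilde A$ the new phase is $\beta^*=\xi+\omega(\tilde\phi)$. Since
$|\xi'\zeta/\tilde\phi'|\le C\epsilon^2/\varrho_A\le C\delta_A$,
\[
\frac{d\beta^*}{d\beta}=\omega'(\tilde\phi)\,\tilde\phi'\,(1+O(\delta_A)).
\]
This is constant on $\tilde A$ up to a factor $1+O(\delta_A)$. The image of
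$\tilde A$ is thus a graph over an interval of $\beta^*$ of length
$2\pi(1+O(\delta_A))$. Its slope is $\zeta\,(1+O(\delta_A))$, and its
density is constant up to a factor $1+O(\delta_A)$. Shorten it, or prolong
it along its tangent, to length $2\pi$, and call the result $\gamma_A$.
Replacing the image of $m_\gamma|_{\tilde A}$ by $(|A|/2\pi)m_{\gamma_A}$
costs at most $C\delta_A|A|$ in total variation.

For every $x'\in I$ we have $|\gamma_A'|\le4|\zeta(x')|$ and
$|I|\le4\pi|\zeta(x')|$. Hence
$|\gamma_A-x'|+|\gamma_A'|\le(12\pi+4)|\zeta(x')|$, and $\gamma_A$ is an
$x'$-curve by (\ref{eq:zeta}).

Finally $\varrho$ is comparable to $\varrho_A$ on $A$, so that
\[
\sum_A\delta_A|A|\le C\int\min(1,\epsilon^2/\varrho^2)\,d\beta
=C\int_0^1|\{\varrho<\epsilon/\sqrt y\}|\,dy\le C\epsilon^{1/r}.
\]
The part of $m_\gamma$ not yet accounted for has mass $O(\epsilon^{1/r})$,
because the total mass is one.
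\end{proof}

\subsection{Summation over all iterations}

Let $q_j(\gamma)$ be the deterministic escape law for the initial measure
$m_\gamma$. We claim that, for every $x\ge0$ and every $x$-curve,
\begin{equation}
\sum_{j\le n}|q_j(\gamma)-v_j(x)|\le
C_3\,\Ex_x\sum_{0\le k<\min(\tau,n)}\epsilon(x_k)^{1/r},
\label{eq:induction}
\end{equation}
where the expectation refers to the random phase chain. For $n=0$ there is
nothing to prove. If $n\ge1$ and $\epsilon(x)>\epsilon_0$, the claim holds
for large $C_3$, since the left side is at most $2$. Otherwise we use
$v_{j+1}(x)=\int_{\phi>0}v_j(\phi)\,d\beta/2\pi$ and Lemma~\ref{lem:step}.
They bound the left side by
\[
C\epsilon(x)^{1/r}+\sum_A\int_A\frac{d\beta}{2\pi}
\sum_{j\le n-1}|q_j(\gamma_A)-v_j(\phi(\beta))| .
\]
Induction on $n$ and the Markov property give (\ref{eq:induction}). Since
$g\le1$, we conclude that
\[
\sum_n|q_n-p_n|\le C_3(K\Omega)^{-1/(2r)}Z,\qquad
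Z=\Ex_0\sum_{k<\tau}g(x_k)^{-1/2}.
\]
It remains to bound $Z$. The bound will also show that $\tau$ is almost
surely finite for the chain.

For small $K$ take
\[
W(x)=\int_0^x\frac{dy}{g(y)}\int_y^\infty g(z)^{1/2}\,dz .
\]
Then ${\cal A}W=-g^{-1/2}$. Since $b$ has a negative limit, the first three
derivatives of $W$ are $O(g^{-1/2})$ on $x\ge-1$. By (\ref{eq:taylor}),
$MW-W\le-\frac12\kappa^2g^{-1/2}$ on $x\ge0$. Also $W(0)=0$, and
$W\ge-CK$ on $x\ge-K/2$. Summing up to the time $\tau$ gives
$\frac12\kappa^2Z\le CK$. Thus $Z\le C/K$, which proves (\ref{eq:TV}).

For arbitrary $K$ let $x\to\infty$. The collision tends to a map
$(x,\beta)\mapsto(x+\Delta(\beta),Y_\infty(\beta))$ that preserves
$e^{b(\infty)x}dx\,d\beta$. Hence
$g(x)/g(X)\to e^{-b(\infty)\Delta}=Y_\infty'$. This function has mean one.
It is not constant, because $\Delta'(\pi/2)=-K$. The mean of its square
root is therefore less than one. So there are $c_1<1$ and $\ell>0$ with
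\[
Mg^{-1/2}\le c_1g^{-1/2}+C\,{\bf 1}_{x\le\ell}\qquad(x\ge0).
\]
It follows that $(1-c_1)Z\le g_0^{-1/2}+C\,\Ex_0\#\{k<\tau:x_k\le\ell\}$.
At $\beta=\pi/2$ we have $X=x$ and $\partial_\beta X=-K$, so every step
lowers $x$ by at least $c$ with probability at least $c$. Each visit to
$[0,\ell]$ is thus followed by escape within a bounded number of steps,
with probability bounded below. The number of visits has finite mean, and
$Z<\infty$. \qed

\section{Appendix: Proof of Theorem~\ref{th:law}}

Until the last paragraph we consider the random phase chain with small $K$.
Constants may now depend on $t_*$.

We use two classical facts \cite[XII.7 and XVIII.5]{Feller}. Let $S_k$ be a
random walk from $0$, with symmetric continuous steps of variance $v$, and
let $\tau^0$ be the first $k\ge1$ with $S_k\le0$. Then
$\Pr(\tau^0=n)=w_n$, $\Pr(\tau^0>n)=4^{-n}\binom{2n}n$, and
$\Ex|S_{\tau^0}|=\sqrt{v/2}$.

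We take the steps $\frac12\sin2\beta_k$, for which $v=1/8$. With the same
phases and $x_0=0$, (\ref{eq:X}) gives $x_k/K=S_k+O(kK)$. Hence
\begin{equation}
(\tau,\;x_\tau/K)\to(\tau^0,\;S_{\tau^0})\quad\mbox{almost surely as }K\to0,
\qquad\Ex|S_{\tau^0}|=\tfrac14 .
\label{eq:walk}
\end{equation}

\subsection{The Laplace transform}

\begin{lemma}\label{lem:laplace}
Fix $s_0>0$. If $K\to0$ and $\sigma\to0$ with $s=\sigma/\kappa^2\ge s_0$,
then
\begin{equation}
1-\Ex_0e^{-\sigma\tau}=(1+o(1))\,\kappa\,\Phi(s).
\label{eq:laplace}
\end{equation}
Moreover, for $0\le x\le K/2$ and $1\le j\le2t_*/\kappa^2$,
\begin{equation}
\Pr\nolimits_x(\tau>j)\le Cj^{-1/2}.
\label{eq:tail}
\end{equation}
\end{lemma}

\begin{proof}
Let $f=f_s$. For $s\ge s_0$ the function $R$ lies between two positive
multiples of $\sqrt s$. In particular $\kappa\Phi(s)$ is comparable to
$\sqrt\sigma$. By (\ref{eq:ode}), $|f^{(j)}|\le Cs^{j/2}f$ for $j\le3$.
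Since $K\sqrt s=4\sqrt\sigma$ is small, (\ref{eq:taylor}) gives
\[
e^{\sigma_-}f\le Mf\le e^{\sigma_+}f,\qquad
\sigma_\pm=\sigma(1\pm C\sqrt\sigma).
\]
Thus $e^{-\sigma_+k}f(x_k)$ is a supermartingale and $e^{-\sigma_-k}f(x_k)$
is a submartingale. Both are bounded up to the time $\tau$, so that
\begin{equation}
\Ex_x\big[e^{-\sigma_+\tau}f(x_\tau)\big]\le f(x)\le
\Ex_x\big[e^{-\sigma_-\tau}f(x_\tau)\big].
\label{eq:stop}
\end{equation}
For $|y|\le K/2$ we have $f(y)=1-\Phi(s)y+O(\sigma)$. At $x=0$ we obtain
\begin{align*}
1-\Ex_0e^{-\sigma_+\tau}&\ge
\Phi(s)\,\Ex_0\big[e^{-\sigma_+\tau}|x_\tau|\big]-C\sigma,\\
1-\Ex_0e^{-\sigma_-\tau}&\le\Phi(s)\,\Ex_0|x_\tau|+C\sigma .
\end{align*}
By (\ref{eq:walk}) and bounded convergence, both expectations on the right
equal $(1+o(1))\kappa$. The function $1-\Ex_0e^{-\sigma\tau}$ is concave and
increasing in $\sigma$, and it vanishes at zero. Replacing $\sigma_\pm$ by
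$\sigma$ therefore changes it by a factor $1+O(\sqrt\sigma)$. This proves
(\ref{eq:laplace}).

For $0\le x\le K/2$, the right inequality in (\ref{eq:stop}) gives
$1-\Ex_xe^{-\sigma_-\tau}\le C\sqrt\sigma$. Taking $\sigma=1/j$ proves
(\ref{eq:tail}) for large $j$. For bounded $j$ it is trivial.
\end{proof}

\subsection{Neighbouring channels}

\begin{lemma}\label{lem:smooth}
For $n\le2t_*/\kappa^2$ one has $|p_{n+1}-p_n|\le Cn^{-5/2}$.
\end{lemma}

\begin{proof}
We may assume $n\ge20$. The collision preserves $du\,d\beta$ and is
reversed by $\beta\to-\beta$. So $M$ is a self-adjoint contraction in
$L^2(g\,dx)$, and its transition density satisfies
$g(x)m(x,x')=g(x')m(x',x)$.

By (\ref{eq:X}), $m(x,x')\ge c/K$ for $|x-x'|\le K/4$. For real $\chi$,
\[
(\chi,(1+M)\chi)=\tfrac12\iint[\chi(x)+\chi(x')]^2m(x,x')g(x)\,dx\,dx' .
\]
Divide the line into intervals $I$ of length $K/4$, and use
$\iint_{I\times I}[\chi(x)+\chi(x')]^2\ge2|I|\int_I\chi^2$. This shows that
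the form is at least $c\|\chi\|^2$. Let $Q$ be the compression of $M$ to
$x>0$. Its spectrum lies in $[-1+c,1]$, and on this interval
\begin{equation}
|\lambda|^k(1-\lambda)\le C/k .
\label{eq:ritt}
\end{equation}

We have $v_1=(1-Q)1$ and $v_{k+1}=Q^kv_1$. For $k\ge2$ let $j$ be the even
number among $k-1$ and $k$. By (\ref{eq:ritt}),
$\lambda^{2k}(1-\lambda)^2\le(C/k)\lambda^j(1-\lambda)$ on the spectrum.
Now $Q^j1=\Pr_x(\tau>j)$, while $v_1\le1$ vanishes for $x>K/2$. So
(\ref{eq:tail}) yields, for $k\le2t_*/\kappa^2$,
\begin{equation}
\|Q^kv_1\|^2\le\frac Ck\,(v_1,Q^j1)\le CKk^{-3/2}.
\label{eq:norm}
\end{equation}

Next let $h$ be the density, with respect to $g\,dx$, of the particles that
start at $0$ and survive three collisions. Eq.~(\ref{eq:sublevel}) with
$r=1$ gives
\[
\int m(x,x')^{3/2}dx'\le C\int|\partial_\beta X|^{-1/2}d\beta\le CK^{-1/2}.
\]
By the symmetry of $m$, the same bound holds for the integral over $x$.
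Young's inequality for kernels shows that one step maps $L^{3/2}(dx)$ to
$L^3(dx)$, and $L^3(dx)$ to $L^\infty$, with norm at most $CK^{-1/3}$.
Hence $h\le C/K$.

The support of $h$ lies in $[0,3K/2]$. Each step lowers $x$ by at least
$K/4$ with probability at least $c$, so $v_1+\dots+v_6\ge c$ on that
interval. Therefore $h\le(C/K)(v_1+\dots+v_6)$. Since $Q$ preserves
positivity, (\ref{eq:norm}) gives $\|Q^kh\|\le CK^{-1/2}k^{-3/4}$.

Finally $p_n=(h,Q^{n-4}v_1)$. Write $n-4=k_1+k_2+k_3$ with nearly equal
terms. Then
\[
|p_{n+1}-p_n|\le\|Q^{k_1}h\|\;\|(1-Q)Q^{k_2}\|\;\|Q^{k_3}v_1\|
\le Cn^{-3/4}\,n^{-1}\,n^{-3/4}.\qedhere
\]
\end{proof}

\subsection{Conclusion}

It suffices to prove (\ref{eq:main}) and (\ref{eq:survival}) along
sequences with $K\to0$ in which either $n$ is constant, or $n\to\infty$ and
$t=\kappa^2n\to t_\infty\in[0,t_*]$. For constant $n$ both follow from
(\ref{eq:walk}) and the limits at $t=0$ found in sec.~\ref{sec:diffusion}.

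In the second case consider the measures
$\Pi=\sqrt n\sum_jp_j\,\delta_{j/n}$. For fixed $y>0$,
Lemma~\ref{lem:laplace} with $\sigma=y/n$ gives
\[
\int(1-e^{-yz})\,\Pi(dz)=(1+o(1))\sqrt t\;\Phi(y/t)\longrightarrow
\int_0^\infty(1-e^{-yz})\,\frac{G(t_\infty z)}{2\sqrt\pi\,z^{3/2}}\,dz .
\]
For $t_\infty>0$ the limit follows from (\ref{eq:nu}). For $t_\infty=0$ it
follows from (\ref{eq:Rbound}), and equals $\sqrt y$. Subtracting the
values at $y+1$ and at $y\ge0$ gives the Laplace transform of the finite
measure $(1-e^{-z})\Pi(dz)$. By the continuity theorem this measure
converges weakly to $(1-e^{-z})G(t_\infty z)\,dz/(2\sqrt\pi\,z^{3/2})$.

It follows that $\sqrt n\Pr(\tau>n)=\Pi((1,\infty))$ tends to
$\sqrt{t_\infty}\,\bar\nu(t_\infty)$, read as $1/\sqrt\pi$ when
$t_\infty=0$. This is (\ref{eq:survival}), since
$4^{-n}\binom{2n}n\sim(\pi n)^{-1/2}$. Further, for $0<\delta<1$,
Lemma~\ref{lem:smooth} gives
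\[
\Pi([1,1+\delta])=(\delta+O(1/n))\,\big(n^{3/2}p_n+O(\delta)\big).
\]
Letting first $n\to\infty$ and then $\delta\to0$, we find
$n^{3/2}p_n\to G(t_\infty)/(2\sqrt\pi)$. This is (\ref{eq:main}) for the
chain.

We return to the deterministic map. For $t\le t_*$ the right side of
(\ref{eq:main}) is at least $cK^3$, and that of (\ref{eq:survival}) is at
least $cK$. By (\ref{eq:TV}), passing from the chain to the map adds
relative errors of at most $C(K^9\Omega)^{-1/2}$ and $C(K^5\Omega)^{-1/2}$
respectively. \qed

\begin{thebibliography}{99}
\bibitem{LLBB} M. Lombardi, P. Labastie, M.C. Bordas, M. Broyer,
J. Chem. Phys. 89 (1988) 3479.
\bibitem{DLS} B. Dietz, M. Lombardi, T.H. Seligman, Unified theory of bound
and scattering molecular Rydberg states as quantum maps,
arXiv:physics/0402077.
\bibitem{LM} M. Lombardi, A. Matzkin, Entanglement and chaos in the kicked
top, arXiv:1011.5205.
\bibitem{LLS} F. Leyvraz, M. Lombardi, T.H. Seligman, A diffusion model for
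classical chaotic compound scattering, Physica D 157 (2001) 169;
arXiv:nlin/0010014.
\bibitem{CS} B.V. Chirikov, D.L. Shepelyansky, Correlation properties of
dynamical chaos in Hamiltonian systems, Physica D 13 (1984) 395.
\bibitem{MT} L. Malyshkin, S. Tremaine, The Keplerian map for the restricted
three-body problem as a model of comet evolution, arXiv:astro-ph/9808172.
\bibitem{Shev} I.I. Shevchenko, Hamiltonian intermittency and L\'evy flights
in the three-body problem, arXiv:0907.1773.
\bibitem{Artime} O. Artime, N. Khalil, R. Toral, M. San Miguel,
First-passage distributions for the one-dimensional Fokker--Planck
equation, arXiv:1805.00053.
\bibitem{BDZ} A. Blumenthal, J. De Simoi, K. Zhang, Diffusion limit for a
slow-fast standard map, Commun. Math. Phys. 374 (2020) 187.
\bibitem{Alexander} K.S. Alexander, Excursions and local limit theorems for
Bessel-like random walks, arXiv:0912.4550.
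\bibitem{GLL} I. Grama, R. Lauvergnat, E. Le Page, Conditioned local limit
theorems for random walks defined on finite Markov chains,
arXiv:1707.06129.
\bibitem{Dolgopyat} D. Dolgopyat, Limit theorems for partially hyperbolic
systems, Trans. Amer. Math. Soc. 356 (2004) 1637.
\bibitem{Feller} W. Feller, An Introduction to Probability Theory and Its
Applications, Vol.~II, 2nd ed., Wiley, 1971.
\bibitem{SVY} P. Salminen, P. Vallois, M. Yor, On the excursion theory for
linear diffusions, arXiv:math/0612687.
\bibitem{MKC} R.J. Martin, M.J. Kearney, R.V. Craster, Long- and short-time
asymptotics of the first-passage time of the Ornstein--Uhlenbeck and other
mean-reverting processes, arXiv:1810.13010.
\bibitem{BGS} F. Borgonovi, I. Guarneri, P. Sempio, Nuovo Cimento B 102
(1988) 151.
\bibitem{CCW} A. Carbery, M. Christ, J. Wright, Multidimensional van der
Corput and sublevel set estimates, J. Amer. Math. Soc. 12 (1999) 981.
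\end{thebibliography}
\end{document}
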